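\documentclass[11pt,english]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{A short proof that $4k$-connected tournaments\\ with large minimum out-degree are $k$-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gir\~ao and Snyder proved that a strongly $4k$-connected tournament is $k$-linked once its minimum out-degree is large enough in terms of $k$. We give a proof of this theorem that takes about a page and shows that out-degree $k2^{k+1}+5k$ suffices. It consists of choosing a set of $k$ vertices with as many common in-neighbours as possible, and then applying Menger's theorem once.
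\end{abstract}

\section{Introduction}

A graph or directed graph is $k$-\emph{linked} if, whenever $x_1,\ldots,x_k,y_1,\ldots,y_k$ are distinct vertices, it contains $k$ vertex disjoint paths, the $i$th of which runs from $x_i$ to $y_i$. In a $k$-connected graph, Menger's theorem provides $k$ disjoint paths from the $x_i$'s to the $y_i$'s, but gives no control over how the ends are paired. For undirected graphs this control can be gained at the cost of a constant factor in the connectivity, as Bollob\'as and Thomason~\cite{BT} showed. Thomas and Wollan~\cite{TW} later proved that connectivity $2k$ is enough when the average degree is at least $10k$.

We call a directed graph $k$-\emph{connected} if it has more than $k$ vertices and deleting fewer than $k$ of them always leaves a strongly connected graph. Thomassen~\cite{Th91} showed that no amount of connectivity forces a directed graph to be $2$-linked. For tournaments, however, he proved~\cite{Th84} that connectivity $O(k!)$ implies $k$-linkedness. This was lowered to $O(k\log k)$ by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, and to $452k$ by Pokrovskiy~\cite{Pok}, who conjectured that $2k$ would do if all in-degrees and out-degrees are large. Gir\~ao and Snyder~\cite{GS} came within a factor of two of this, with a condition on the out-degrees alone. Our purpose is to give a short proof of their theorem, in the following explicit form.

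\begin{thm}\label{thm:main}
Let $k$ be a positive integer and let $f(k)=k2^{k+1}+5k$. If $T$ is a $4k$-connected tournament with $\delta^+(T)\ge f(k)$, then $T$ is $k$-linked.
\end{thm}

The proof in~\cite{GS} gives a doubly exponential $f(k)$. It embeds a subdivision of a complete directed graph, with extra paths attached, and reroutes two families of paths through it. Stronger results have since been obtained. Gir\~ao, Popielarz and Snyder~\cite{GPS} reduced the connectivity to $2k+1$, with out-degree $O(k^{31})$. Zhou and Yan showed that connectivity $2k$ is not enough~\cite{ZY1}, and that with connectivity $2k+1$ one may take out-degree $7k^2+36k$~\cite{ZY2}. We do not improve on these later bounds.

The simplest earlier proof of Theorem~\ref{thm:main} that we know, and the closest to ours, is due to Zhou, Bang-Jensen and Yan~\cite{ZBY}; it needs only connectivity $3k$ and out-degree $22k$. They build a `nearly in-dominating' set from vertices of maximum in-degree, and take a shortest system of paths from this set to the $y_i$'s. They then split the $x_i$'s into two classes and apply a linking lemma twice, using the minimality of the system to keep the new paths away from it.

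Our proof needs no linking lemma, no minimal path system and no rerouting. It rests on the next statement, which has no connectivity hypothesis.

\begin{thm}\label{thm:short}
Let $X=\{x_1,\ldots,x_k\}$ and $Y$ be disjoint sets of $k$ vertices in a tournament $T$, and suppose that $d^+(x_i)\ge k2^{k+1}+5k$ for every $i$. Then there are a set $S$ of $k$ vertices outside $X\cup Y$, and disjoint paths $Q_1,\ldots,Q_k$ avoiding $S\cup Y$, such that each $Q_i$ starts at $x_i$, has at most three vertices, and ends at a vertex that dominates all of $S$.
\end{thm}

The paths $Q_i$ occupy at most $3k$ vertices, so a $4k$-connected tournament has $k$ disjoint paths from $S$ to $Y$ that avoid them. It does not matter how these paths pair $S$ with $Y$, since each $Q_i$ can be continued to any vertex of $S$.

The proof of Theorem~\ref{thm:short} adapts the classical argument of Landau~\cite{Lan} that a vertex of maximum in-degree in a tournament can be reached from every other vertex in at most two steps. We run this argument with a set of $k$ vertices in place of a single vertex. A different strengthening of Landau's result is the main tool of~\cite{ZBY}. Two other ideas come from earlier work: setting aside short paths from the $x_i$'s before using Menger's theorem~\cite{GS,ZBY}, and correcting the pairing by means of two sets that can be joined according to any permutation~\cite{Pok}.

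\subsection{Organization and Notation}

We prove Theorem~\ref{thm:short} in Section~\ref{sec:short} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:final} discusses the scope of the method.

All paths are directed, and `disjoint' means vertex disjoint. We write $N^+(x)$ for the set of out-neighbours of $x$, $d^+(x)$ for its size, and $\delta^+(T)$ for the minimum out-degree of $T$. A vertex $u$ \emph{dominates} $v$ if $uv$ is an edge. For disjoint vertex sets $A$ and $B$, the notation $A\rightarrow B$ means that every vertex of $A$ dominates every vertex of $B$. A $k$-\emph{set} is a set of $k$ vertices.

The only result we use without proof is the directed form of Menger's theorem (see~\cite{BG}): if $S$ and $Y$ are sets of vertices in a directed graph, and no set of fewer than $k$ vertices meets every path from $S$ to $Y$, then there are $k$ disjoint paths from $S$ to $Y$.

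\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

We begin with the standard halving argument used to find transitive subtournaments (see, for example,~\cite{EM}).

\begin{lem}\label{lem:halve}
Let $k$ and $m$ be positive integers. Every tournament on at least $m2^k$ vertices contains disjoint sets $B$ and $S$ with $|B|\ge m$, $|S|=k$ and $B\rightarrow S$.
\end{lem}

\begin{proof}
A tournament on $n$ vertices has average in-degree $(n-1)/2$, so some vertex has in-degree at least $\lfloor n/2\rfloor$. Put such a vertex in $S$ and pass to the subtournament on its in-neighbours. After $k$ such steps at least $m$ vertices remain, and we take these as $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $U=V(T)\setminus(X\cup Y)$; the degree condition gives $|U|\ge k$. For a $k$-set $S\subseteq U$, let $D(S)$ be the set of vertices of $U\setminus S$ that dominate all of $S$. Choose $S$ so that $|D(S)|$ is as large as possible, and write $D=D(S)$.

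We construct the paths one at a time, so that $Q_i$ consists of $x_i$ followed by one or two vertices of $U\setminus S$, the last of which lies in $D$. Suppose that $Q_1,\ldots,Q_{i-1}$ have been found, where $1\le i\le k$. Let $Z$ be the set of vertices of $U$ that they use, so that $|Z|<2k$, and put
\[
A=N^+(x_i)\setminus(X\cup Y\cup S\cup Z).
\]
Then $|A|\ge d^+(x_i)-5k\ge 2k\cdot 2^k$.

\begin{claim}\label{claim}
Either $A$ meets $D$, or there is an edge from $A$ to $D\setminus Z$.
\end{claim}

\begin{proof}
Suppose that neither holds. Then $A\cap D=\varnothing$ and, since $T$ is a tournament, $D\setminus Z\rightarrow A$. By Lemma~\ref{lem:halve}, there are disjoint sets $B,S'\subseteq A$ with $|B|\ge 2k$, $|S'|=k$ and $B\rightarrow S'$. Thus $D(S')$ contains both of the disjoint sets $D\setminus Z$ and $B$, and so
\[
|D(S')|\ge |D|-|Z|+2k>|D|.
\]
This contradicts the choice of $S$.
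\end{proof}

If there is a vertex $a\in A\cap D$, let $Q_i=x_ia$. Otherwise Claim~\ref{claim} gives an edge $aw$ with $a\in A$ and $w\in D\setminus Z$, and we let $Q_i=x_iaw$. In both cases the vertices after $x_i$ lie in $U\setminus(S\cup Z)$ and the last one lies in $D$. Hence $Q_i$ has the required form and is disjoint from the earlier paths.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$ be disjoint $k$-sets in $T$, and take $S$ and $Q_1,\ldots,Q_k$ from Theorem~\ref{thm:short}. Delete the vertices of these paths, of which there are at most $3k$, and call the remaining tournament $T'$. It contains both $S$ and $Y$.

Since $T$ is $4k$-connected, deleting fewer than $k$ vertices from $T'$ leaves a strongly connected tournament, which still contains a vertex of $S$ and a vertex of $Y$. By Menger's theorem, $T'$ therefore has $k$ disjoint paths from $S$ to $Y$. Label them $P_1,\ldots,P_k$ so that $P_i$ ends at $y_i$.

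The last vertex of $Q_i$ dominates all of $S$, and in particular the first vertex of $P_i$. So $Q_i$ followed by $P_i$ is a path from $x_i$ to $y_i$, and these $k$ paths are disjoint.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The degree condition was used only at $x_1,\ldots,x_k$. Thus, in any $4k$-connected tournament, $k$ vertices of out-degree at least $f(k)$ can be linked to any $k$ other vertices in any prescribed order. The proof also applies without change to semicomplete digraphs, in which every two vertices are joined in at least one direction.

Polynomial bounds such as those of~\cite{GPS,ZBY,ZY2} cannot be obtained through Theorem~\ref{thm:short}, because that theorem requires exponential out-degree. To see this, let $k$ be large and $n=\lfloor 2^{k/2}\rfloor$. In a uniformly random tournament on $n$ vertices, the expected number of pairs $(W,S)$ of disjoint $k$-sets with $W\rightarrow S$ is at most $\binom nk^2 2^{-k^2}<1$. So some tournament on $n$ vertices has no such pair. In this tournament the conclusion of Theorem~\ref{thm:short} fails for all $X$ and $Y$, as the last vertices of the paths $Q_i$ would form such a set $W$. Yet removing a vertex of maximum out-degree $k$ times in succession yields $k$ vertices of out-degree at least $(n-k)/2$, which may be taken as $X$.

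The best possible degree bound in Theorem~\ref{thm:short} therefore lies between $2^{(1/2+o(1))k}$ and $2^{(1+o(1))k}$.

\begin{prob}
What is the exponential growth rate of the least out-degree for which Theorem~\ref{thm:short} holds?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason, \emph{Highly linked graphs}, Combinatorica \textbf{16} (1996), 313--320.

\bibitem{EM}
P.~Erd\H{o}s and L.~Moser, \emph{On the representation of directed graphs as unions of orderings}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{9} (1964), 125--132.

\bibitem{GPS}
A.~Gir\~ao, K.~Popielarz and R.~Snyder, \emph{$(2k+1)$-connected tournaments with large minimum out-degree are $k$-linked}, Combinatorica \textbf{41} (2021), 815--837.

\bibitem{GS}
A.~Gir\~ao and R.~Snyder, \emph{Highly linked tournaments with large minimum out-degree}, J. Combin. Theory Ser. B \textbf{139} (2019), 251--266; arXiv:1801.08249.

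\bibitem{KLOP}
D.~K\"uhn, J.~Lapinskas, D.~Osthus and V.~Patel, \emph{Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments}, Proc. London Math. Soc. \textbf{109} (2014), 733--762.

\bibitem{Lan}
H.~G. Landau, \emph{On dominance relations and the structure of animal societies: III. The condition for a score structure}, Bull. Math. Biophys. \textbf{15} (1953), 143--148.

\bibitem{Pok}
A.~Pokrovskiy, \emph{Highly linked tournaments}, J. Combin. Theory Ser. B \textbf{115} (2015), 339--347.

\bibitem{TW}
R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. \textbf{26} (2005), 309--324.

\bibitem{Th84}
C.~Thomassen, \emph{Connectivity in tournaments}, Graph Theory and Combinatorics, a Volume in Honour of Paul Erd\H{o}s, Academic Press, London, 1984, pp.~305--313.

\bibitem{Th91}
C.~Thomassen, \emph{Highly connected non-$2$-linked digraphs}, Combinatorica \textbf{11} (1991), 393--395.

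\bibitem{ZBY}
J.~Zhou, J.~Bang-Jensen and J.~Yan, \emph{On the $k$-linkage problem for generalizations of semicomplete digraphs}, arXiv:2503.10295 (2025).

\bibitem{ZY1}
J.~Zhou and J.~Yan, \emph{Solutions to the linkage conjecture in tournaments}, arXiv:2412.08180 (2024).

\bibitem{ZY2}
J.~Zhou and J.~Yan, \emph{Proof of the linkage conjecture for highly connected tournaments}, arXiv:2507.22651 (2025).

\end{thebibliography}

\end{document}
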